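\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\UUU}{\mathcal U}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dual}{^{\vee}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Zariski $K3$ surfaces in characteristic $5$]
{Zariski $K3$ surfaces with Artin invariants $4$ and $5$ in characteristic $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a normal form for the supersingular $K3$ surfaces in characteristic $5$
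with Artin invariant $\sigma\le 4$, and show that all of them are Zariski surfaces.
The latter holds in every odd characteristic $p$ when $p\sigma\le 22$.
We also construct Zariski $K3$ surfaces with $\sigma=5$ in characteristic $5$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of odd characteristic $p$.

\medskip
A $K3$ surface $X$ is \emph{supersingular} if its N\'eron--Severi lattice $\NS(X)$
has rank $22$. The discriminant of this lattice is then $-p^{2\sigma(X)}$,
where the \emph{Artin invariant} $\sigma(X)$ lies between $1$ and $10$
(Artin~\cite{Artin}). Unirational $K3$ surfaces are supersingular
(Shioda~\cite{Shioda}). The converse is a conjecture of Artin and Shioda,
which Zou~\cite{Zou} has recently proved for $\sigma\le 9$.

\medskip
A non-rational surface $X$ is a \emph{Zariski surface} if there is a purely
inseparable dominant rational map $\PP^2\dashrightarrow X$ of degree $p$.
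Equivalently, $X$ is birational to a surface $z^p=f(x,y)$.
Every dominant rational map from $\PP^2$ to a $K3$ surface is inseparable,
so $p$ is the least possible degree. We study the following strengthening of
the unirationality problem.

\begin{question}[Katsura and Sch\"utt~\cite{KS}]\label{q}
Are all supersingular $K3$ surfaces Zariski surfaces?
\end{question}

Suppose that $p=5$. Pho and Shimada~\cite{PS} proved that the supersingular $K3$
surfaces with $\sigma\le 3$ are the resolutions of the double planes
$w^2=y^5-f(x)$, where $\deg f=6$ and $f'$ has simple roots. In particular they are
Zariski surfaces. For $(a,b,c)\in k^3$, let $C_{a,b,c}\subset\PP^2$ be the sextic
$$
z(x^5+y^5+z^5)+a\,x^2yz^3+b\,xy^3z^2+c\,x^4y^2=0 .
$$
Let $\UUU$ be the set of $(a,b,c)$ for which this curve has only singularities of
types $A_n$. For $(a,b,c)\in\UUU$, we write $X_{a,b,c}$ for the minimal resolution
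of the double plane branched along $C_{a,b,c}$.

\begin{theorem}\label{thm:main}
A $K3$ surface in characteristic $5$ is supersingular with Artin invariant $\le 4$
if and only if it is isomorphic to $X_{a,b,c}$ for some $(a,b,c)\in\UUU$.
The triple can be chosen so that $C_{a,b,c}$ has $4A_4$-singularities.
\end{theorem}

Put $z=1$, and write $w^2$ for the left-hand side of the equation of $C_{a,b,c}$.
In terms of $u=x^2y$ and $r=y^2/x$, we have $y^5=ur^2$ and
$$
w^2=(c+1/r)\,u^2+(r^2+br+a)\,u+1 .
$$
Substituting $w=1+su$ and solving for $u$, we find that the function field of
$X_{a,b,c}$ is $k(r,s,y)$, where
\begin{equation}\label{eq:zar}
y^5=\frac{r^3(r^2+br+a-2s)}{rs^2-cr-1}.
\end{equation}

\begin{corollary}
In characteristic $5$, each supersingular $K3$ surface with $\sigma\le 4$ is
birational to a surface \eqref{eq:zar}, and hence is a Zariski surface.
\end{corollary}

Theorem~\ref{thm:main} rests on a criterion valid for all odd $p$.
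By a \emph{normal $K3$ surface} we mean a projective surface $Y$ with rational
double points whose minimal resolution is a $K3$ surface. An action of $\mu_p$ on
$Y$ is given by a derivation $\delta$ of $\OO_Y$ with $\delta^p=\delta$.
It is \emph{non-symplectic} if the Lie derivative $L_\delta\,\omega$ of a non-zero
regular $2$-form $\omega$ on the smooth locus is non-zero.

\begin{theorem}\label{thm:mu}
For a $K3$ surface $X$ in odd characteristic $p$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is supersingular and $p\,\sigma(X)\le 22$.
\item[(ii)] $X$ is the minimal resolution of a normal $K3$ surface that has only
singularities of types $A_n$ and admits a non-symplectic action of $\mu_p$.
\end{itemize}
These conditions imply that $X$ is a Zariski surface.
\end{theorem}

In characteristic $5$, the bound $\sigma\le 4$ is therefore optimal for models as
in (ii). It is natural to ask whether it bounds all Zariski $K3$ surfaces.
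It does not.

\begin{theorem}\label{thm:five}
There exist Zariski $K3$ surfaces with Artin invariant $5$ in characteristic $5$.
\end{theorem}

Besides~\cite{PS}, the following results on Question~\ref{q} are known to us.
The quasi-elliptic fibrations of Rudakov and Shafarevich~\cite{RS2},~\cite{RS}
give a positive answer for $p=2$, and for $p=3$ with $\sigma\le 6$.
Katsura and Sch\"utt~\cite{KS} settled the case $\sigma\le2$ for
$p\not\equiv 1\bmod 12$ and the case $(p,\sigma)=(13,1)$, and they found examples
with $\sigma=3$ for $p\equiv 3,5\bmod 7$. Theorem~\ref{thm:mu} adds all surfaces
with $(p,\sigma)=(3,7)$, $(5,4)$ and $(7,3)$.
The unirationality of our surfaces also follows from~\cite{Zou}; the point here is
the equations and the purely inseparable parametrizations of degree $p$.
We do not decide whether every surface with $(p,\sigma)=(5,5)$ is a Zariski
surface, and we do not settle the unirationality conjecture for $\sigma=10$.

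\medskip
The idea of the proof is as follows. Each $A_{p-1}$-singular point of a suitable
model gives a class in $p\NS(X)\dual$. By the theory of Ogus~\cite{Ogus}, any
$\sigma$ such classes are linearly dependent in $H^1(X,\Omega^1_X)$.
A linear relation yields a logarithmic $1$-form, and hence a vector field on the
singular model (Section~\ref{sec:vf}). In characteristic $5$, this vector field
determines the equation of the branch curve (Section~\ref{sec:curve}).
The passage from lattices to double planes follows~\cite{PS}. The form of our
sextics and the lattices $S$ of Section~\ref{sec:vf} appear, over the complex
numbers, in the classification of non-symplectic automorphisms by Artebani, Sarti
and Taki~\cite{AST}. Actions of $\mu_p$ on normal $K3$ surfaces were studied by
Matsumoto~\cite{Mat}, who showed that they exist exactly for $p\le 19$.
Theorem~\ref{thm:five} is proved by a different construction in
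Section~\ref{sec:five}.

\section{Vector fields on normal $K3$ surfaces}\label{sec:vf}
Let $X$ be a supersingular $K3$ surface with Artin invariant $\sigma$. We put
$$
N:=\NS(X),\qquad N_0:=pN\dual/pN\subset N/pN .
$$
The space $N_0$ has dimension $2\sigma$, and is the radical of the intersection
form on $N/pN$. Let $\varphi$ be the bijection of $N\otimes k$ induced by the
Frobenius map of $k$. Let $K\subset K'$ be the kernels of the Chern class maps from
$N\otimes k$ to $H^2_{\rm dR}(X)$ and to $H^1(X,\Omega^1_X)$, respectively.
We use the following three results.
\begin{itemize}
\item[(A)] (Rudakov and Shafarevich~\cite{RS}.) An even lattice of signature
$(1,21)$ with discriminant group $\F_p^{\oplus 2\sigma}$ is isomorphic to $N$.
Moreover, every vector of positive square in $N$ is sent to a nef class by some
isometry of $N$.
\item[(B)] (Ogus~\cite[Section 3]{Ogus}.) The space $K$ is a strictly
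characteristic subspace of $N_0\otimes k$. In particular, there is a vector $e$
such that $e,\varphi e,\dots,\varphi^{2\sigma-1}e$ is a basis of $N_0\otimes k$ and
$K=\ang{\varphi e,\dots,\varphi^{\sigma}e}$.
\item[(C)] (Matsumoto~\cite[Theorem 1.1]{Mat}.) For odd $p$, the quotient of a
normal $K3$ surface by a non-symplectic action of $\mu_p$ is rational.
\end{itemize}

Let $D_i$ be divisors on $X$ with local equations $g_i$, and let
$v=\sum a_i[D_i]$ with $a_i\in k$. By the \v{C}ech description of Chern classes,
$v$ belongs to $K'$ if and only if there is a rational $1$-form $\eta$ such that
\begin{equation}\label{eq:eta}
\eta-\sum a_i\dlog g_i\quad\text{is regular, locally at every point of $X$.}
\end{equation}
In this case $d\eta$ is a regular $2$-form, and it represents the de Rham class of
$v$ up to sign. Since $H^0(X,\Omega^2_X)$ injects into $H^2_{\rm dR}(X)$, we have
\begin{equation}\label{eq:closed}
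v\in K\iff d\eta=0 .
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\Pi$ be an $\F_p$-subspace of $N/pN$. Then $\Pi\otimes k$ meets
$K'\setminus K$ if and only if $\dim(\Pi\cap N_0)\ge\sigma$.
\end{lemma}

\begin{proof}
The quotient $K'/K$ embeds in $H^0(X,\Omega_X^2)$, so $\dim K'\le\sigma+1$.
If $v\in K$, then $\eta$ is closed. Applying the Cartier operator to
\eqref{eq:eta}, we see that $\varphi^{-1}v\in K'$. Hence
$$
K'=\ang{e,\varphi e,\dots,\varphi^\sigma e}\subset N_0\otimes k .
$$
Let $v$ be a non-zero vector of $K'\cap(\Pi\otimes k)$. Then
$v,\varphi v,\dots,\varphi^{\sigma-1}v$ lie in $(\Pi\cap N_0)\otimes k$. They are
independent, because their last non-zero coordinates with respect to the basis in
(B) occur at distinct places. Thus $\dim(\Pi\cap N_0)\ge\sigma$.

Conversely, this inequality forces $K'\cap(\Pi\otimes k)$ to contain some $v\ne0$.
If $\varphi^ie$ is the first basis vector that occurs in $v$, then $\varphi^{-i}v$
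lies in $\Pi\otimes k$ and in $K'\setminus K$.
\end{proof}

\begin{proposition}\label{prop:vf}
Let $X\to Y$ be the minimal resolution of a normal $K3$ surface, and let
$\Sigma\subset N$ be the lattice generated by the exceptional curves. Suppose that
the image of $\Sigma\cap pN\dual$ in $N/pN$ has dimension $\ge\sigma$.
Then $Y$ admits a non-symplectic action of $\mu_p$. The action can be chosen to
commute with any given involution of $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rank}, some $k$-linear combination of the exceptional curves lies
in $K'\setminus K$. The corresponding form $\eta$ is regular on the smooth locus of
$Y$, and $\omega:=d\eta$ is non-zero by \eqref{eq:closed}, hence nowhere vanishing.
Define a vector field $\xi$ by $i_\xi\,\omega=\eta$. It extends to a derivation of
$\OO_Y$ by normality, and it satisfies $L_\xi\,\omega=\omega$.

For a derivation $\theta$ of $\OO_Y$, write $L_\theta\,\omega=\chi(\theta)\omega$.
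The function $\chi$ is $k$-linear, invariant under automorphisms of $Y$, and
satisfies $\chi(\theta^p)=\chi(\theta)^p$. By averaging, we may assume that $\xi$
commutes with the given involution, and we still have $\chi(\xi)=1$.
The span of $\xi,\xi^p,\xi^{p^2},\dots$ is a finite-dimensional space of commuting
derivations, on which $\theta\mapsto\theta^p$ is a $p$-linear map. It is therefore
the direct sum of a subspace on which this map is nilpotent and a subspace with a
basis of fixed vectors. Since $\chi$ vanishes on the former, one of these basis
vectors $\delta$ has $\chi(\delta)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Assume (ii). Let $Y$ be the normal surface, $\delta$ the derivation, and $Z$ the
quotient. We have $k(Z)\subset k(X)\subset k(Z)^{1/p}$, and both extensions have
degree $p$. By (C), $X$ is a Zariski surface, and so it is supersingular.

Put $\eta:=i_\delta\,\omega$. An $A_n$-singularity is formally toric. A $1$-form on
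its smooth locus is a combination, with regular coefficients, of logarithmic
differentials of characters. Hence $\eta$ has at most logarithmic poles along the
exceptional curves $E_i\subset X$. Its residues $a_i$ are regular functions on the
$E_i$, and so they are constants. Thus \eqref{eq:eta} holds for $v=\sum a_i[E_i]$.
Since $d\eta=L_\delta\,\omega\ne0$, we have $v\in K'\setminus K$.

In particular $vE_i=0$ in $k$ for all $i$. Along a chain $E_1,\dots,E_n$ this means
that $a_i=ia_1$ and $(n+1)a_1=0$. Let $m$ be the number of singular points with
$p\mid n+1$, and let $\Pi\subset N/pN$ be spanned by the $m$ corresponding classes
$\sum i[E_i]$. Then $v\in\Pi\otimes k$, and Lemma~\ref{lem:rank} gives $m\ge\sigma$.
The intersection matrix of each of these chains has rank $n-1\ge p-2$ modulo $p$.
The form on $N/pN$ has rank $22-2\sigma$, so $\sigma(p-2)\le 22-2\sigma$.
This is (i).

\medskip
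Assume (i). The following table gives an even hyperbolic lattice $S$ of rank
$22-(p-1)\sigma$ with discriminant group $\F_p^{\oplus\sigma}$.
$$
\begin{array}{c|l}
p & S\ \text{ for }\ \sigma=1,2,\dots\\ \hline
3 & U\oplus2E_8\oplus A_2,\quad U\oplus E_8\oplus E_6\oplus A_2,\quad
    U\oplus E_8\oplus 3A_2,\\
  & U\oplus E_6\oplus 3A_2,\quad U\oplus 5A_2,\quad U(3)\oplus 4A_2,\quad
    U(3)\oplus E_6\dual(3)\\
5 & H_5\oplus 2E_8,\quad H_5\oplus E_8\oplus A_4,\quad H_5\oplus 2A_4,\quad
    H_5\oplus A_4\dual(5)\\
7 & U\oplus E_8\oplus A_6,\quad U(7)\oplus E_8,\quad U(7)\oplus L_7\\
11& U\oplus A_{10},\quad U(11)\\
13& H_{13}\oplus E_8\\
17& U\oplus L_{17}\\
19& U\oplus L_{19}
\end{array}
$$
Here root lattices are negative definite, $U$ is the hyperbolic plane, and $L(n)$
is $L$ with its form multiplied by $n$. The Gram matrices of $H_p$, of $L_p$ for
$p=7,19$, and of $L_{17}$ are
$$
\begin{pmatrix}2&1\\1&\frac{1-p}{2}\end{pmatrix},\qquad
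-\begin{pmatrix}2&1\\1&\frac{p+1}{2}\end{pmatrix},\qquad
-\begin{pmatrix}2&1&0&1\\1&2&0&0\\0&0&2&1\\1&0&1&4\end{pmatrix}.
$$
Let $\Sigma$ be the root lattice of type $\sigma A_{p-1}$. By (A), we can identify
$N$ with $\Sigma\oplus S$. The hyperplanes orthogonal to the roots of $S$ are
locally finite in the positive cone, so some $h\in S$ with $h^2>0$ lies on none of
them. The roots of $N$ orthogonal to $h$ are then those of $\Sigma$. By (A) again,
we may assume that $h$ is nef. The curves orthogonal to $h$ generate $\Sigma$, and
their contraction is a normal $K3$ surface with $\sigma A_{p-1}$-singularities.
Since $\Sigma$ is an orthogonal summand of $N$, the image of $\Sigma\cap pN\dual$
in $N/pN$ is $p\Sigma\dual/p\Sigma$, which has dimension $\sigma$.
Proposition~\ref{prop:vf} now gives (ii).
\end{proof}

\section{Plane sextics with $4A_4$-singularities}\label{sec:curve}
In the rest of the paper, $p=5$.

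\begin{proposition}\label{prop:curve}
Let $C\subset\PP^2$ be a sextic whose singular locus consists of four points of
type $A_4$, and let $Y$ be the double plane branched along $C$. Suppose that $Y$
has a non-symplectic action of $\mu_5$ commuting with the covering involution.
Then $C$ is projectively equivalent to some $C_{a,b,c}$.
\end{proposition}

\begin{proof}
The curve $C$ is irreducible, because it has only one branch at each point. Let
$\Phi(x,y,z)=0$ be its equation. The derivation $\delta$ of the action descends to
a non-zero vector field on $\PP^2$. If $w^2$ is a local equation of $C$, then
$\delta w$ is anti-invariant under the involution, and hence divisible by $w$.
Therefore $\delta$ preserves the ideal of $C$.

Lift $\delta$ to a linear derivation of $k[x,y,z]$. After adding a multiple of the
Euler derivation, we may assume that the lift is equal to its fifth power. In
suitable coordinates, $x,y,z$ and $\Phi$ are then eigenvectors, with weights
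$\lambda_x,\lambda_y,\lambda_z$ and $\lambda$ in $\F_5$. The weight of the $2$-form
of $Y$ is
\begin{equation}\label{eq:weight}
\lambda_x+\lambda_y+\lambda_z-\lambda/2\ne0 .
\end{equation}
We are free to permute the coordinates, and to apply an affine transformation of
$\F_5$ to their weights. Thus we may assume that $(\lambda_x,\lambda_y,\lambda_z)$
is $(0,0,1)$ or $(-1,0,1)$.

Suppose that the weights are $(0,0,1)$. Since $z$ does not divide $\Phi$, we have
$\lambda=0$ and $\Phi=z^5\ell(x,y)+F(x,y)$. By irreducibility we may take $\ell=y$,
and $f(x):=F(x,1)$ has degree $6$. The singular points of $C$ correspond
bijectively to the distinct roots of the quintic $f'$. A multiple root would give
a point of multiplicity $\ge3$. Hence $C$ has five singular points, which is a
contradiction.

So the weights are $(-1,0,1)$, and $\lambda\ne0$ by \eqref{eq:weight}. Exchanging
$x$ with $z$ and $\delta$ with $-\delta$ if necessary, we have $\lambda=1$ or $2$.
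If $\lambda=2$, then $\Phi$ is a combination of
$$
x^4yz,\quad x^3y^3,\quad x^2z^4,\quad xy^2z^3,\quad y^4z^2,
$$
and $[1:0:0]$ is a node or a point of multiplicity $\ge3$. Hence $\lambda=1$, and
$$
\Phi=a_1x^5z+a_2y^5z+a_3z^6+a\,x^2yz^3+b\,xy^3z^2+c\,x^4y^2 .
$$
If $a_2=0$ or $a_3=0$, then $[0:1:0]$ or $[0:0:1]$ has multiplicity $\ge3$.
If $a_1=0$, then $\Phi(1,y,z)$ lies in the ideal $(y,z^3)^2$, so $[1:0:0]$ is a
singular point that is not of type $A_4$. Therefore $a_1a_2a_3\neq0$, and scaling
the coordinates gives $a_1=a_2=a_3=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $(a,b,c)\in\UUU$. The double plane branched along $C_{a,b,c}$ is a normal $K3$
surface with singularities of types $A_n$. The derivation
$x\,\partial/\partial x-2y\,\partial/\partial y$ annihilates the equation of
$C_{a,b,c}$, so it defines an action of $\mu_5$ on the double plane with $w$ of
weight $0$. The form $dx\wedge dy/w$ has weight $-1$. By Theorem~\ref{thm:mu},
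$X_{a,b,c}$ is supersingular with $\sigma\le4$.

\medskip
For the converse, let $\Sigma$ be the root lattice of type $4A_4$, and put
$$
\Lambda:=\Sigma\oplus M\oplus H_5,\qquad M:=A_4\dual(5).
$$
Let $h,l$ be a basis of $H_5$ with $h^2=2$, $hl=1$ and $l^2=-2$. The lattice
$\Lambda$ is even of signature $(1,21)$, with discriminant group $\F_5^{\oplus8}$.
The following is proved in Section~\ref{sec:lat}.

\begin{claim}\label{claim}
For each $\sigma=1,\dots,4$, the lattice $\Lambda$ has an even overlattice
$\Lambda_\sigma$ of index $5^{4-\sigma}$ such that
\begin{itemize}
\item[(i)] every root of $\Lambda_\sigma$ orthogonal to $h$ lies in $\Sigma$,
\item[(ii)] no $v\in\Lambda_\sigma$ satisfies $vh=1$ and $v^2=0$,
\item[(iii)] the image of $\Sigma\cap5\Lambda_\sigma\dual$ in
$\Lambda_\sigma/5\Lambda_\sigma$ has dimension $\sigma$.
\end{itemize}
\end{claim}

Let $X$ be supersingular with Artin invariant $\sigma\le4$. The discriminant group
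of $\Lambda_\sigma$ is a subquotient of $\F_5^{\oplus 8}$ of order $5^{2\sigma}$.
By (A), we can identify $\NS(X)$ with $\Lambda_\sigma$ so that $h$ is nef.
If $|h|$ had a fixed component, there would be a genus one pencil $|E|$ with
$Eh=1$, contrary to (ii). Hence $|h|$ has no base points, and it defines a morphism
$X\to\PP^2$ of degree $2$ (Saint-Donat~\cite{SD}; see also \cite[Section 3]{PS}).
The Stein factorization of this morphism is a double plane $Y$ branched along a
sextic $C$. By (i), the exceptional curves of $X\to Y$ generate $\Sigma$, and both
$Y$ and $C$ have $4A_4$-singularities. By (iii) and Proposition~\ref{prop:vf}, $Y$
has a non-symplectic action of $\mu_5$ commuting with the covering involution.
Proposition~\ref{prop:curve} shows that $X\cong X_{a,b,c}$. \qed

\section{Construction of the overlattices}\label{sec:lat}
We prove Claim~\ref{claim}, using the correspondence between even overlattices and
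isotropic subgroups of the discriminant group (Nikulin~\cite{Nik}). By the
\emph{norm} of a vector $v$ in a negative definite space we mean $-v^2$.

Identify $A_4\dual/A_4$ with $\F_5$ so that the least norm is $4/5$ in the classes
$\pm1$, and $6/5$ in the classes $\pm2$. Then $\Sigma\dual/\Sigma=\F_5^{\oplus4}$.
On $M\dual=A_4(1/5)$, the form $\ang{m,m'}:=-5\,mm'$ is the positive definite form
of type $A_4$. It induces a non-degenerate form on $M\dual/M\cong\F_5^{\oplus3}$.
The vector $n:=(h-2l)/5$ has norm $2/5$, and it generates both
$H_5\dual\cap h^\perp$ and $H_5\dual/H_5$. We write $(m,t)$ for the class of $m+tn$
in
$$
G:=M\dual/M\oplus H_5\dual/H_5 .
$$
Equip $\F_5^{\oplus4}$ with the quadratic form $\sum x_i^2$, and $G$ with
$\ang{m,m}+2t^2$. An element of $\Lambda\dual/\Lambda=\F_5^{\oplus4}\oplus G$ is
isotropic exactly when these two forms take the same value on its two components.

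Let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of $\F_5^{\oplus4}$,
and let $P$ be the non-degenerate hyperplane $x_1+x_2+x_3+2x_4=0$. The ternary
space $M\dual/M$ contains a hyperbolic plane, so it has isotropic vectors $m_1,m_2$
with $\ang{m_1,m_2}=2$. The assignment
\begin{equation}\label{eq:gamma}
\varepsilon_1-\varepsilon_2\mapsto(m_1,1),\qquad
\varepsilon_2-\varepsilon_3\mapsto(m_2,1),\qquad
\varepsilon_1-\varepsilon_3\mapsto(m_1+m_2,2)
\end{equation}
is an isometry between non-degenerate planes. It extends to an isometric embedding
$\gamma:P\to G$, because a non-degenerate binary form over $\F_5$ represents every
non-zero value. Choose a subspace $P_\sigma\subset P$ of dimension $4-\sigma$, and
let $\Lambda_\sigma$ be the overlattice given by the graph of $\gamma$ on
$P_\sigma$.

\medskip
(i) The lattice $\Lambda\cap h^\perp$ is $\Sigma\oplus M\oplus\Z(5n)$, and the last
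two summands have least norms $4$ and $10$. So its roots lie in $\Sigma$.
Suppose that $v\in\Lambda_\sigma\setminus\Lambda$ is a root orthogonal to $h$, with
class $(x,\gamma(x))$. Write $v=v_1+v_2$, where $v_1\in\Sigma\dual$ and
$v_2\in M\dual\oplus\Z n$. A non-zero vector of $P$ has at least two non-zero
coordinates, so $v_1$ has norm $\ge8/5$. Since $\gamma(x)\ne0$, the vector $v_2$
has norm $\ge 2/5$. Both inequalities must be equalities. The first shows that
$x=\varepsilon_i-\varepsilon_{i'}$ with $i,i'\le3$. The second shows that
$\gamma(x)$ has the form $(m,0)$ or $(0,\pm1)$. This contradicts \eqref{eq:gamma}.

(ii) If $vh=1$ and $v^2=0$, then the projection of $v$ to $h^\perp$ has norm $1/2$.
Since $1/2<4/5$, the component of $v$ in $\Sigma\dual$ is zero, and hence
$v\in\Lambda$. Its component in $H_5$ is $ih+(1-2i)l$ for some $i\in\Z$, which has
square $-10i^2+10i-2<0$. Thus $v^2<0$, a contradiction.

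(iii) Division by $5$ identifies $(\Sigma\cap5\Lambda_\sigma\dual)/5\Sigma$ with the
orthogonal complement of $P_\sigma$ in $\F_5^{\oplus4}$, which has dimension
$\sigma$. Since $\gamma$ is injective, $\Sigma$ is primitive in $\Lambda_\sigma$.
Hence $\Sigma/5\Sigma$ injects into $\Lambda_\sigma/5\Lambda_\sigma$. \qed

\section{Zariski $K3$ surfaces with Artin invariant $5$}\label{sec:five}
Fix $j\in\F_{25}$ with $j^2=3$, and define polynomials in $x$ and $y$ by
\begin{align*}
R&:=y^2-x(x+1+j), & W&:=R+3x+jy+3j, & V&:=xW+y,\\
Q&:=xW^2+2yW+x+1+j, & g&:=x^2V+2x .
\end{align*}
They satisfy $V^2-R=xQ$. Theorem~\ref{thm:five} follows from the next statement.

\begin{proposition}\label{prop:five}
For all but finitely many $c\in k$, the surface
\begin{equation}\label{eq:five}
z^5=Q^2(g-c)
\end{equation}
is birational to a supersingular $K3$ surface with Artin invariant $5$.
\end{proposition}

Let $D\subset\PP^2$ be the quintic defined by $Q$.

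\begin{lemma}\label{lem:D}
The curve $D$ is irreducible and rational. Its singular points are an affine point
$P_0$ of type $A_3$ and two points of type $A_4$ at infinity. On the normalization
of $D$, the function $g$ has poles of order $5$ over the two $A_4$-points, and no
other poles. It is separable of degree $10$, and its monodromy group contains the
alternating group $\mathfrak A_{10}$.
\end{lemma}

\begin{proof}
On $D$ we have
$$
x(W^2-1)=2WV+1+j,\qquad y=V-xW,\qquad V^2=W-3x-jy-3j .
$$
Eliminating $x$ and $y$, we see that the functions $W$ and $V$ identify the affine
part of $D$ where $W^2\ne1$ with the corresponding part of the curve
$$
\bigl((W^2-1)V+3W+2j(W^2+1)\bigr)^2=W(W-2-2j)^4 .
$$
This curve has an $A_3$-point over $W=2+2j$. It is parametrized birationally by
$W=\tau^2$ and
$$
V=\frac{\tau^3+(3+3j)\tau^2+3\tau+4j}{(\tau+1)(\tau+2)},\qquad
x=\frac{2\tau^3+(2+j)\tau^2+(3+3j)\tau+1+j}{(\tau+1)^2(\tau+2)^2}.
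$$
Both $x$ and $y$ have double poles at $\tau=-1,-2$. At $\tau=\infty$, the function
$x$ vanishes, while $y$ and $V$ have simple poles. Hence the image of the
parametrization has degree $5$, and is the whole of $D$. At the image of $\tau=-1$
(resp.\ $\tau=-2$), the functions $1/x$ and $(W-1)/x^2$ (resp.\ $(W+1)/x^2$) are
local coordinates of $\PP^2$, and they vanish to orders $2$ and $5$ on the branch.
So these two points are of type $A_4$. Since $D$ has arithmetic genus $6$, it has
no further singular points.

The parametrization shows that $g$ has poles only at $\tau=-1,-2$, with expansions
\begin{equation}\label{eq:poles}
g=\frac{2}{(\tau+1)^5}-\frac{1+j}{(\tau+1)^3}+\cdots,\qquad
g=\frac{1}{(\tau+2)^5}+\frac{2+j}{(\tau+2)^3}+\cdots .
\end{equation}
Thus $g$ is separable of degree $10$. The form $dg$ has two poles of order $4$, and
hence six zeros counted with multiplicity.

Let $c$ be an indeterminate, and let $\Gamma$ be the Galois group of $g(\tau)=c$
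over $k(c)$. We show that $\Gamma$ contains a $5$-cycle. Write either expansion in
\eqref{eq:poles} as $g=g_5T^5+g_3T^3+O(T^2)$. Choose $\mu$ with
$\mu^4=-g_3/(2g_5)$, and put $\sqrt T=\mu\zeta_0$. The equation $g=c$ becomes
$$
\zeta_0^5-\zeta_0+O(\zeta_0^{-1})=\lambda\sqrt c,
\qquad\text{where }\lambda^4=-2g_5^3/g_3^5 .
$$
By Hensel's lemma, the five roots near this pole generate the Artin--Schreier
extension $\zeta^5-\zeta=\lambda\sqrt c$ of $k((c^{-1/2}))$. Two extensions of this
form coincide only if the ratio of their constants $\lambda$ lies in $\F_5^\times$.
The values of $g_3^5/g_5^3$ at the two poles are $3+2j$ and $2+4j$. So the two
extensions are linearly disjoint, and $\Gamma$ contains a $5$-cycle.

A $5$-cycle does not preserve a partition of ten points into pairs. Suppose that
$\Gamma$ preserves a partition into two sets of five. Then $g=\psi_2\circ\psi_5$ for
rational functions $\psi_i$ of degree $i$. The poles of $g$ have odd order, so the
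two branch values of $\psi_2$ are finite. Over each of them $dg$ has at least five
zeros, which is impossible. Hence $\Gamma$ is primitive. By Jordan's theorem
\cite[Theorem 13.9]{Wie}, a primitive group of degree $10$ with a $5$-cycle
contains $\mathfrak A_{10}$.
\end{proof}

The use of monodromy to bound the class group of a Zariski surface, as in the last
step of the following proof, goes back to Blass and Lang~\cite{BL}.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
In a family of supersingular $K3$ surfaces, the loci $\sigma\le i$ are closed
\cite{Artin}. By spreading out, it suffices to treat the case where $c$ is an
indeterminate, working over an algebraic closure of $k(c)$.
Let $\pi:Y\to\PP^2$ be the normalization of $\PP^2$ in the function field of
\eqref{eq:five}. Let $P_1,\dots,P_{10}$ be the points of $D$ where $g=c$.

\medskip
\emph{The singular points of $Y$.} We have
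$$
Q^2g-V^5=-2V^3R+VR^2+2xQ^2 .
$$
The terms of degree $11$ on the right cancel, because $W$ and $R$ have the same
quadratic part. So $Q^2(g-c)-V^5$ defines a form $F$ of degree $10$, and $Y$ is the
normalization of the hypersurface $z^5=F$ in $\PP(1,1,1,2)$.

The degrees of $F$ and $Q$ are divisible by $5$, so $dF$ and $dQ$ are global
sections of $\Omega^1_{\PP^2}(10)$ and $\Omega^1_{\PP^2}(5)$. The quotient
$$
\alpha:=dF/Q=2(g-c)\,dQ+Q\,dg
$$
is a global section of $\Omega^1_{\PP^2}(5)$. Up to a Frobenius twist, $Y$ is the
quotient of $\PP^2$ by the $5$-closed foliation $\ker\alpha$. Hence $Y$ is smooth
over the locus $\alpha\ne0$.

Along $D$ we have $\alpha=2(g-c)\,dQ$. At an $A_4$-point, $dQ$ vanishes to order
exactly $5$ on the normalization, and this cancels the pole of $g$. Thus the zeros
of $\alpha$ on $D$ are $P_0,\dots,P_{10}$. At $P_i$ with $i\ge1$, the functions
$u=Q$ and $v=g-c$ are local coordinates, and $\alpha=2v\,du+u\,dv$ has a simple
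zero. At $P_0$ we can write $Q\sqrt{g-c}=s^2+t^4$ in formal coordinates. Then
$\alpha$ is a unit multiple of $d(s^2+t^4)$, and has a zero of length $3$.
All these zeros are isolated. Since every curve meets $D$, the zero scheme of
$\alpha$ is finite. Its length is $c_2(\Omega^1_{\PP^2}(5))=13$, so there are no
other zeros.

\medskip
\emph{The minimal model.} Write $\pi^*D=5E$. The hypersurface $z^5=F$ has dualizing
sheaf $\OO(5)$. Along $D$ it generically has the singularity $z^5=u^2$, so its
conductor on $Y$ is $4E$. The section $Q$ of $\OO(5)$ therefore gives a $2$-form
$\omega$ on $Y$ with divisor $E$. We resolve the singular points as follows.

Over $P_i$ with $i\ge1$, the surface $Y$ is formally the normalization of the toric
surface $z^5=u^2v$. Its minimal resolution has two exceptional curves $B_i,B_i'$,
along which $(u,v)$ has orders $(2,1)$ and $(1,3)$. They satisfy $B_i^2=-3$,
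$B_i'^2=-2$ and $B_iB_i'=1$. Up to a unit, $\omega$ is $z$ times a generator of the
logarithmic $2$-forms. Since $z$ has order $1$ along both curves, $\omega$ has
order $0$ along them.

Over $P_0$, the surface $Y$ is formally $s^2=q^5-t^4$, and $E$ is given by $q=0$.
Blowing up the origin of the $(q,t)$-plane and normalizing the double cover gives
a smooth surface. The exceptional line splits into smooth rational curves
$B_0,B_0'$ with $B_0^2=B_0'^2=-3$ and $B_0B_0'=2$. A generator of the canonical
sheaf of $Y$ has simple poles along these curves, and $q$ has simple zeros. So
$\omega$ again has order $0$.

Let $X'$ be the resulting smooth surface, and let $h$ be the class of the pull-back
of a line, so that $h^2=5$. The divisor of $\omega$ on $X'$ is the strict transform
$E'$ of $E$, whose numerical class is
\begin{equation}\label{eq:E}
h-(B_0+B_0')-\sum_{i=1}^{10}\frac{2B_i+B_i'}{5}.
\end{equation}
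Hence $K_{X'}E'=E'^2=5-2-10\cdot\frac25=-1$, and $E'$ is a $(-1)$-curve.
Contracting it, we obtain a smooth surface $X$ with trivial canonical sheaf and
Picard number at least $22$. Thus $X$ is a supersingular $K3$ surface.

\medskip
\emph{The Artin invariant.} Let $L\subset\NS(X')$ be the lattice of rank $23$
generated by $h$ and the curves $B_i,B_i'$ for $0\le i\le10$. The group $L\dual/L$
is $\F_5^{\oplus12}$, with the orthogonal basis
$$
\frac h5,\qquad \frac{3B_0+2B_0'}{5},\qquad
\frac{2B_i+B_i'}{5}\quad(i=1,\dots,10).
$$
Its isotropic subspace $I:=\NS(X')/L$ has dimension $6-\sigma(X)\le5$. The first
two basis vectors have squares $1/5$ and $-3/5$. They span an anisotropic plane,
because $3$ is not a square in $\F_5$. Hence $I$ projects injectively to the last
ten coordinates.

The automorphisms of the base field over $k(c)$ act on $\NS(X')$, and permute these
ten coordinates as they permute the points $P_i$. By Lemma~\ref{lem:D}, the image
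of $I$ in $\F_5^{\oplus10}$ is stable under $\mathfrak A_{10}$. Suppose that it
contains a non-constant vector. Subtracting the image of this vector under a
suitable $3$-cycle, we get a non-zero vector with at most three non-zero
coordinates. The $\mathfrak A_{10}$-orbit of such a vector spans a space of
dimension $\ge8$, which is impossible. Hence $\dim I\le1$. On the other hand,
\eqref{eq:E} gives a non-zero element of $I$. Therefore $\dim I=1$ and
$\sigma(X)=5$.
\end{proof}

\end{document}
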